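\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,float,listings}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\begin{document}

\title{Three voters realize every tournament score sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of voters needed to produce a prescribed majority tournament grows with the number of alternatives. This paper shows that three voters always suffice if only the scores of the tournament are prescribed, which answers a question of Karpov and Karabekyan. More generally, for any number $k\geq 3$ of voters and any number of alternatives, we characterize the attainable Copeland score vectors by linear inequalities and construct the ballots in polynomial time. The construction applies to every pairwise scoring system in which a lone dissenter has no effect. It implies that every orientation of a graph has the same outdegrees as a majority of three linear orders. It also describes coalitional manipulation of the Copeland rule on all but a vanishing share of profiles in large electorates.
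\end{abstract}

\section{Introduction}\label{intro}

The study of the outcomes that majority voting can produce goes back to \citet{McGarvey}, who proved that every tournament is the majority relation of some group of voters with linear preferences. \citet{Stearns} and \citet{ErdosMoser} showed that, with $m$ alternatives, the worst case requires a number of voters of order $m/\log m$. Small electorates are therefore severely restricted. Three voters already miss some tournaments on eight alternatives \citep{Shepardson}, and every tournament that they produce has a dominating set of size at most three \citep{Alon}. Further results on the tournaments produced by few voters can be found in \citet{Bachmeier} and \citet{CH}.

The Copeland rule retains only one number per alternative, namely its number of majority victories. The list of these numbers is the \emph{score sequence} of the tournament. \citet{Landau} characterized score sequences by linear inequalities, and \citet{Hakimi} did the same for orientations of arbitrary graphs. A given sequence usually has many realizations, and one can look for a simple one among them. For instance, some realization can always be split into two transitive parts \citep{GGTW,Acosta}, and an analogous statement holds for all digraphs \citep{CT}. These results do not say how many voters are needed to produce the realization.

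That question was raised by \citet{KK}. After settling the conjecture of \citet{KellyQi} on the range of the Borda rule, they show that three voters reproduce the outdegree \emph{ranking} of every tournament as their Borda ranking. They then ask whether three voters can realize every \emph{score sequence} exactly. They conjecture that this is possible even with all majorities equal to two against one, and they derive this from a conjecture of \citet{BMPS} on X-rays of permutations. The latter is open, although its fractional version was recently proved by \citet{LLY}. As far as we know, the question about three voters has not been answered either.

Our main purpose is to answer it: \emph{every score sequence is that of the majority tournament of three voters}. In fact, for every $k\geq 3$, Landau's inequalities and the obvious integrality condition describe exactly the Copeland score vectors of $k$ voters. The bound on $k$ is optimal. We obtain this from a theorem in which every pair of alternatives may have its own majority thresholds. Our profiles may contain unanimous pairs, so we do not prove the two-against-one strengthening, nor the conjecture on X-rays.

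The proof lets alternatives with too many points sink in the ballots until their excess has been passed on. Treating Copeland points as a flow is standard when voters are allowed to be intransitive \citep{FHHR}. Our procedure is also related to rotor-routing \citep{Holroyd}, and its termination argument is of the kind used for push--relabel algorithms \citep{GT}. The new ingredient is a system of \emph{tracks} along which the alternatives sink. It keeps all ballots linear and ensures that no step transfers more than one point.

Section \ref{prelim} fixes the notation. Section \ref{main} explains the idea for three voters, proves the general theorem, and derives the results on score sequences and graphs. Section \ref{large} applies the theorem to coalitional manipulation, and Section \ref{concl} lists some remaining problems.

\section{Preliminary definitions}\label{prelim}

Let $A=\{1,\dots,m\}$ be the set of alternatives. In examples we write $A_u$ for alternative $u$. A \emph{ballot} is a linear order on $A$, listed from best to worst, and a \emph{profile} of $k$ voters is a list of $k$ ballots. For distinct $u,v\in A$, we denote by $N(u,v)$ the number of ballots in which $u$ is above $v$, so that $N(u,v)+N(v,u)=k$. For a vector $b$ indexed by $A$ and a set $S\subseteq A$, we write $b(S)=\sum_{u\in S}b(u)$.

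\begin{defn}
Let $h(x)$ be equal to $0$, $1/2$ or $1$ according as $x<0$, $x=0$ or $x>0$. The \emph{Copeland score} of $u$ is
\[
c(u)=\sum_{v\neq u}h\bigl(N(u,v)-N(v,u)\bigr).
\]
\end{defn}

Put $\delta(k)=1$ for odd $k$ and $\delta(k)=1/2$ for even $k$. The Copeland scores of $k$ voters are multiples of $\delta(k)$. When $k$ is odd they are the outdegrees of the majority tournament. It will be convenient to work in a larger class of scoring methods.

\begin{defn}\label{system}
A \emph{pairwise scoring system} for $k$ voters assigns to each ordered pair of distinct alternatives a function $f_{uv}:\{0,\dots,k\}\to\mathbb Z$ such that
\begin{enumerate}
\item[(P1)] $f_{uv}(j+1)-f_{uv}(j)\in\{0,1\}$ for $0\leq j<k$;
\item[(P2)] the sum $t_{uv}=f_{uv}(j)+f_{vu}(k-j)$ does not depend on $j$.
\end{enumerate}
The \emph{score} of $u$ is $s(u)=\sum_{v\neq u}f_{uv}(N(u,v))$. The system is \emph{tolerant} if, in addition,
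\begin{enumerate}
\item[(P3)] $f_{uv}(0)=f_{uv}(1)$ for all distinct $u,v$.
\end{enumerate}
\end{defn}

Thus the pair $\{u,v\}$ shares $t_{uv}=t_{vu}$ points, and one voter changing sides transfers at most one of them. In a tolerant system, (P2) and (P3) also give $f_{uv}(k-1)=f_{uv}(k)$. A pair with a single dissenter is therefore scored as if it were unanimous.

\begin{ex}\label{CopelandEx}
The functions $f_{uv}(j)=h(2j-k)/\delta(k)$ form a pairwise scoring system with $t_{uv}=1/\delta(k)$ and $s(u)=c(u)/\delta(k)$. It is tolerant when $k\geq 3$, because then $h(-k)=h(2-k)=0$. The functions $f_{uv}(j)=j$ give the Borda scores, and this system is not tolerant.
\end{ex}

Finally, for $S\subseteq A$ let
\begin{equation}\label{gdef}
g(S)=\sum_{\{u,v\}\subseteq S}t_{uv}+\sum_{u\in S}\ \sum_{v\notin S}f_{uv}(0).
\end{equation}
By (P1) and (P2), every profile satisfies $s(S)\geq g(S)$. Equality holds if every ballot ranks all members of $S$ below all other alternatives.

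\section{Conditions describing attainable scores}\label{main}

We first describe the idea for the Copeland scores of three voters. Represent each alternative by a point of $\mathbb R^3$, and let voter $i$ rank the alternatives by increasing $i$-th coordinate. Alternative $u$ starts at $(u,u,u)$. When it has too many points, it advances along the staircase
\begin{multline*}
(u,u,u)\to(u+m,u,u)\to(u+m,u+m,u)\\
\to(u+m,u+m,u+m)\to(u+2m,u+m,u+m)\to\cdots,
\end{multline*}
so that it sinks in one ballot at a time. Its two other coordinates are at rest and are congruent to $u$ modulo $m$. Consequently, different alternatives never rest at the same place in a ballot, and a sinking alternative meets the resting ones one by one.

It may also meet many alternatives that are themselves sinking in the same ballot. Suppose that this is the second ballot. Two such alternatives are at points of the form $(x+m,y,x)$ and $(x'+m,y',x')$. Voters $1$ and $3$ agree about them, so the opinion of voter $2$ is irrelevant. The same happens in the other two ballots. Hence an excess can be given away one victory at a time, without ever giving too much. The general statement is as follows.

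\begin{thm}\label{mainThm}
Consider a tolerant pairwise scoring system for $k\geq 3$ voters, and let $b\in\mathbb Z^A$. There is a profile with $s(u)\leq b(u)$ for every $u\in A$ if and only if
\begin{equation}\label{ineq}
b(S)\geq g(S)\qquad\text{for every } S\subseteq A.
\end{equation}
If moreover $b(A)=g(A)$, then such a profile satisfies $s=b$. Either the profile or a set violating \eqref{ineq} can be found in time polynomial in $m$ and $k$.
\end{thm}

\begin{proof}
The inequalities are necessary because $s(S)\geq g(S)$ in every profile. Also $s(A)=g(A)$ in every profile, which gives the assertion about equality. We now describe a procedure that returns either a suitable profile or a violated inequality.

\begin{enumerate}
\item[\textit{Step 1}.] \emph{The tracks.} For $x\in\mathbb Z$ and $i\in\{1,\dots,k\}$, the \emph{leg} $L(x,i)$ is the sequence of points
\begin{equation}\label{leg}
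(\underbrace{x+m,\dots,x+m}_{i-1},\ y,\ \underbrace{x,\dots,x}_{k-i})\in\mathbb R^k,
\end{equation}
where $y$ takes in turn the $m+2$ values
\[
x,\quad x+\tfrac12,\quad x+\tfrac32,\quad\dots,\quad x+m-\tfrac12,\quad x+m.
\]
For $i<k$, the last point of $L(x,i)$ is the first point of $L(x,i+1)$. The last point of $L(x,k)$ is the first point of $L(x+m,1)$. Joining
\[
L(u,1),\ \dots,\ L(u,k),\ L(u+m,1),\ \dots,\ L(u+m,k),\ L(u+2m,1),\ \dots
\]
thus gives an infinite sequence of points, the \emph{track} of $u$. A \emph{move} takes $u$ to the next point of its track. A \emph{lap} consists of the $k(m+1)$ moves along the legs with the same $x$, and $q(u)$ denotes the number of laps that $u$ has completed. Three properties are immediate from \eqref{leg}.
\begin{enumerate}
\item[(T1)] Every integer coordinate of $u$ is congruent to $u$ modulo $m$.
\item[(T2)] If the $i$-th coordinate of $u$ is not an integer, then $u$ is on a leg $L(x,i)$ with $x\equiv u \pmod m$.
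\item[(T3)] All coordinates of $u$ lie between $u+q(u)m$ and $u+(q(u)+1)m$.
\end{enumerate}
Any placement of the alternatives on their tracks defines a profile. Ballot $i$ lists the alternatives by increasing $i$-th coordinate, and those with equal coordinates by increasing index.

\item[\textit{Step 2}.] \emph{The effect of a move.} We claim that a move of $u$ either leaves all scores unchanged, or transfers exactly one point from $u$ to one other alternative.

Let $u$ move along $L(x,i)$, its $i$-th coordinate increasing from $y$ to $y'$. Only ballot $i$ can change, and the only possible change is that $u$ falls below some alternatives that were below it. Let $v$ be one of these, and let $z$ be its $i$-th coordinate. Then $y\leq z\leq y'$, and $N(u,v)$ decreases by one. There are two cases.
\begin{enumerate}
\item[\textit{case (a)}] $z$ is not an integer. By (T2), $v$ is on a leg $L(x',i)$ with $x'\equiv v\pmod m$, so $x'\neq x$. By \eqref{leg}, in each of the other $k-1$ coordinates the difference between $v$ and $u$ is the same number $x'-x$. The other $k-1$ voters therefore agree about $u$ and $v$. Hence $N(u,v)$ goes from $k$ to $k-1$, or from $1$ to $0$. The system is tolerant, so no point is transferred in this pair.
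\item[\textit{case (b)}] $z$ is an integer. The interval $[y,y']$ contains exactly one integer, and by (T1) this integer determines $v$. So at most one alternative $v$ falls under this case. By (P1) and (P2), either nothing changes in the pair $\{u,v\}$, or one point passes from $u$ to $v$.
\end{enumerate}
This proves the claim.

\item[\textit{Step 3}.] \emph{The procedure.} Start with every alternative at the first point of its track. As long as some alternative $u$ satisfies $s(u)>b(u)$, choose one such $u$. If $q(u)<m$, let $u$ make one move. If $q(u)=m$, stop and report failure.

No alternative completes more than $m$ laps, so the procedure ends after at most $km^2(m+1)$ moves. Unless it reports failure, it ends with the required profile. Throughout the procedure,
\begin{equation}\label{invariant}
s(v)\geq b(v)\quad\text{for every alternative $v$ that has moved at least once.}
\end{equation}
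Indeed, scores and bounds are integers, so $s(v)\geq b(v)+1$ just before a move of $v$. By Step 2 this move costs $v$ at most one point, and moves of other alternatives never lower its score.

\item[\textit{Step 4}.] \emph{Failure yields a violated inequality.} Suppose that the procedure stops at an alternative $u$ with $s(u)>b(u)$ and $q(u)=m$. There are only $m-1$ other alternatives, so some $j\in\{0,\dots,m-1\}$ differs from $q(v)$ for every $v\in A$. Put
\[
S=\{v\in A: q(v)>j\}.
\]
Then $u\in S$, and every member of $S$ has moved. It follows from \eqref{invariant} that $s(S)>b(S)$.

Let $v\in S$ and $w\notin S$. Then $q(v)\geq j+1$ and $q(w)\leq j-1$. By (T3), all coordinates of $v$ exceed $(j+1)m$, whereas all coordinates of $w$ are at most $w+jm\leq (j+1)m$. Thus every ballot ranks $S$ below the other alternatives, if there are any, and $s(S)=g(S)$. We conclude that $g(S)>b(S)$, so $S$ violates \eqref{ineq}.
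\end{enumerate}
If \eqref{ineq} holds, the procedure cannot fail and returns the required profile. Each move takes polynomial time, which completes the proof.
\end{proof}

The next example follows the procedure from beginning to end.

\begin{ex}
Take $k=3$, $m=5$, the Copeland system and $b=(2,2,2,2,2)$. We let each chosen alternative keep moving until its score is $2$. Table \ref{run} shows the successive rounds.

\begin{table}[H]
\caption{A run of the procedure}\label{run}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Round & Mover & Point reached & Points given to & Scores\\
\hline
$0$ & -- & -- & -- & $(4,3,2,1,0)$\\
$1$ & $A_1$ & $(6,\,3.5,\,1)$ & $A_2,A_3$ & $(2,4,3,1,0)$\\
$2$ & $A_2$ & $(7,\,3.5,\,2)$ & $A_1,A_3$ & $(3,2,4,1,0)$\\
$3$ & $A_3$ & $(7.5,\,3,\,3)$ & $A_1,A_2$ & $(4,3,2,1,0)$\\
$4$ & $A_1$ & $(6,\,5.5,\,1)$ & $A_4,A_5$ & $(2,3,2,2,1)$\\
$5$ & $A_2$ & $(7,\,4.5,\,2)$ & $A_4$ & $(2,2,2,3,1)$\\
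$6$ & $A_4$ & $(6.5,\,4,\,4)$ & $A_1$ & $(3,2,2,2,1)$\\
$7$ & $A_1$ & $(6,\,6,\,2.5)$ & $A_2$ & $(2,3,2,2,1)$\\
$8$ & $A_2$ & $(7,\,5.5,\,2)$ & $A_5$ & $(2,2,2,2,2)$\\
\hline
\end{tabular}
\end{center}
\end{table}

Alternative $A_5$ stays at $(5,5,5)$. Sorting each coordinate gives the ballots
\[
(A_5,A_1,A_4,A_2,A_3),\quad (A_3,A_4,A_5,A_2,A_1),\quad (A_2,A_1,A_3,A_4,A_5),
\]
in which every alternative beats exactly two others.
\end{ex}

We can now answer the question stated in the introduction.

\begin{cor}\label{CopelandCor}
Let $k\geq 3$, and let $c_1\leq\dots\leq c_m$ be multiples of $\delta(k)$. These numbers are the Copeland scores of some profile of $k$ voters if and only if
\begin{equation}\label{landau}
\begin{cases}
c_1+\dots+c_r\geq\binom r2, & r=1,\dots,m-1,\\[2pt]
c_1+\dots+c_m=\binom m2.
\end{cases}
\end{equation}
In particular, every tournament has the same score sequence as the majority tournament of some three voters.
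\end{cor}

\begin{proof}
Apply Theorem \ref{mainThm} to the system of Example \ref{CopelandEx}, with $b(u)=c_u/\delta(k)$. Here $g(S)=\binom{|S|}{2}/\delta(k)$. Among sets of size $r$, the sum $b(S)$ is smallest for $S=\{1,\dots,r\}$. So \eqref{landau} is equivalent to \eqref{ineq} together with $b(A)=g(A)$. The score sequence of a tournament satisfies \eqref{landau}, because any $r$ alternatives play $\binom r2$ games among themselves.
\end{proof}

Thus, from three voters on, the range of the Copeland score vector depends only on the parity of the electorate. The same conclusion can be phrased with dice. Give alternative $u$ a die whose $i$-th face, for $i=1,2,3$, shows $im$ minus the position of $u$ in ballot $i$. This die shows the higher number in $3+N(u,v)$ of the nine comparisons with the die of $v$. Hence \emph{every score sequence is realized by three-sided dice}.

Since the functions $f_{uv}$ may depend on the pair, the result extends from complete graphs to all graphs.

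\begin{cor}\label{GraphCor}
Let $D$ be an orientation of a finite simple graph $G$. There are three linear orders on the vertices such that orienting each edge of $G$ by their majority gives every vertex the same outdegree as in $D$. This majority orientation is obtained from $D$ by reversing arc-disjoint directed cycles.
\end{cor}

\begin{proof}
Let $k=3$. Put $f_{uv}(j)=h(2j-3)$ if $uv$ is an edge, and $f_{uv}=0$ otherwise. This system is tolerant, and $g(S)$ is the number of edges inside $S$. The outdegree vector $b$ of $D$ satisfies \eqref{ineq} and $b(A)=g(A)$, so Theorem \ref{mainThm} provides the orders. The arcs of $D$ that are reversed in the majority orientation have equal indegree and outdegree at every vertex. They therefore split into directed cycles.
\end{proof}

Two remarks show that the hypotheses cannot be dropped.

\begin{rmk}
Corollary \ref{CopelandCor} fails for fewer than three voters. One voter produces only the scores $0,1,\dots,m-1$. With two voters, $2c(u)$ is the sum of the Borda points, from $0$ to $m-1$, that $u$ receives in the two ballots. For $m=6$, the vector $2c=(3,3,3,7,7,7)$ satisfies \eqref{landau} but is not attained. Indeed, the values $0$ and $1$ occur four times in the two ballots. None of these occurrences can be part of a total of $7$, and no two of them add up to $3$, so four alternatives with total $3$ would be needed. In general, recognizing the sums of two permutations is NP-complete \citep{YHL}.
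\end{rmk}

\begin{rmk}\label{tolerance}
Theorem \ref{mainThm} fails without (P3), for every $k$. Take $r=k+1$ and alternatives $x_1,\dots,x_r,y_1,\dots,y_r$. Let each pair $\{x_i,y_j\}$ share one point, which goes to $y_j$ if all voters prefer $y_j$, and to $x_i$ otherwise. The other pairs share no points. Put $b(x_i)=1$ and $b(y_j)=r-1$. A set with $\alpha$ of the $x_i$ and $\beta$ of the $y_j$ has
\[
g(S)=\alpha\beta\leq\alpha+\beta(r-1)=b(S),
\]
with equality for $S=A$. Suppose that a profile has scores $b$. After renumbering, each $x_i$ is above $y_i$ in some ballot, and below $y_j$ in all ballots for $j\neq i$. Since $r>k$, the same ballot serves for two indices $i\neq j$. That ballot contains the cycle $x_i\succ y_i\succ x_j\succ y_j\succ x_i$, which is impossible.
\end{rmk}

\section{Some results for large electorates}\label{large}

We now consider an electorate of $n$ voters in which a coalition of $k$ voters wants to make an alternative $p$ the unique Copeland winner. The other $n-k$ ballots are fixed. Among these, let $D(u,v)$ be the number that rank $u$ above $v$ minus the number that rank $v$ above $u$. The alternatives other than $p$ are called \emph{rivals}. The problem is easy for one manipulator \citep{BTT}. For two manipulators it was proved NP-complete by \citet{FHS08,FHS10} when ties are worth any rational value in $[0,1]$ other than $1/2$.

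Call a pair of rivals \emph{critical} if $k-2\leq |D(u,v)|\leq k$. These are the pairs for which it matters whether the coalition is unanimous or has one dissenter. Let
\[
\sigma=\sum_{v\neq p}h\bigl(D(p,v)+k\bigr)
\]
be the score of $p$ when the whole coalition ranks it first.

\begin{thm}\label{manipThm}
Let $k\geq 3$ and suppose that no pair of rivals is critical. The coalition can make $p$ the unique Copeland winner if and only if every nonempty set $S$ of rivals satisfies
\begin{equation}\label{manip}
\binom{|S|}{2}+\sum_{u\in S}\ \sum_{v\in A\setminus S}h\bigl(D(u,v)-k\bigr)\leq |S|\,\bigl(\sigma-\delta(n)\bigr).
\end{equation}
This can be decided, and successful ballots constructed, in time polynomial in $m$ and $n$.
\end{thm}

\begin{proof}
Raising $p$ to the top of a ballot does not lower its score and does not raise the score of any rival. We may therefore assume that the coalition ranks $p$ first. Then $p$ has score $\sigma$, and a rival $u$ obtains $h(D(u,p)-k)$ from its contest with $p$.

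Write $\delta=\delta(n)$. On the set of rivals, define
\[
f_{uv}(j)=\frac{h\bigl(D(u,v)+2j-k\bigr)}{\delta},\qquad
b(u)=\frac{\sigma-\delta-h\bigl(D(u,p)-k\bigr)}{\delta}.
\]
All arguments of $h$ have the parity of $n$, so these numbers are integers and (P1) holds. Property (P2) holds with $t_{uv}=1/\delta$, because $h(x)+h(-x)=1$. We have $f_{uv}(0)\neq f_{uv}(1)$ only if $-2\leq D(u,v)-k\leq 0$, which would make the pair critical. So the system is tolerant.

All Copeland scores are multiples of $\delta$. Hence $p$ is the unique winner exactly when $s(u)\leq b(u)$ for every rival $u$. After multiplication by $\delta$, inequality \eqref{ineq} becomes \eqref{manip}, and Theorem \ref{mainThm} applies.
\end{proof}

Critical pairs are rare in large electorates. We consider two standard models. Under Impartial Culture (IC), the ballots are independent and uniform. Under Impartial and Anonymous Culture (IAC), all multisets of $n$ ballots are equally likely.

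\begin{cor}
Fix $m\geq 3$. For distinct alternatives $w$ and $p$, let the coalition consist of all voters who prefer $p$ to $w$. The hypotheses of Theorem \ref{manipThm} hold simultaneously for all $w$ and $p$ with probability $1-O(n^{-1/2})$ under IC, and $1-O(n^{-1})$ under IAC.
\end{cor}

\begin{proof}
Fix $w$, $p$ and an ordered pair $(u,v)$ of rivals of $p$. Let $Y$ be the number of voters who prefer both $w$ to $p$ and $u$ to $v$. Then $k-D(u,v)=n-2Y$. So the event $k-2\leq D(u,v)\leq k$ confines $Y$ to at most two values. The event $k\leq 2$ confines $k$ to three values.

Each of $Y$ and $k$ counts the voters whose ballot lies in a fixed set of $r$ linear orders, where $0<r<M=m!$. Under IC such a count is binomial, and it takes any given value with probability $O(n^{-1/2})$. Under IAC it takes the value $y$ with probability
\[
\binom{y+r-1}{r-1}\binom{n-y+M-r-1}{M-r-1}\Big/\binom{n+M-1}{M-1}=O(n^{-1}),
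\]
uniformly in $y$. Summing over the finitely many choices of $w,p,u,v$ gives the result.
\end{proof}

In particular, take $w$ to be the sincere winner. For any fixed number of alternatives, the inequalities \eqref{manip} then decide, on a share of profiles tending to one, whether the voters who prefer $p$ to $w$ can make $p$ the unique winner.

\section{Conclusion}\label{concl}

Three voters produce few tournaments, but they produce all score sequences, on complete graphs and on arbitrary graphs alike. Three problems remain. The first is the conjecture of \citet{KK} that all majorities can be taken to be two against one. Our tracks make distant alternatives unanimous, so it will require an additional idea. The second concerns critical pairs. Remark \ref{tolerance} shows that the inequalities alone cannot handle contests that need unanimity, and one would like to know which patterns of such contests are harmless. The third concerns even electorates in which a tie is not worth one half. The total number of points then varies, and the attainable score vectors call for a different description.

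\subsection*{Appendix A: Python code for the procedure in the case of Copeland scores}

The listing below transcribes the procedure of Theorem \ref{mainThm} for the system of Example \ref{CopelandEx}. None of the proofs relies on it. Coordinates and scores are doubled so that they are integers. The input is a number $k\geq 3$ and the list of the numbers $2c_1,\dots,2c_m$, where the $c_u$ are multiples of $\delta(k)$ with sum $\binom m2$.

\begin{lstlisting}[language=Python]
def point(u, t, m, k):
    # doubled coordinates of u after t moves
    lap, t = divmod(t, k * (m + 1))
    leg, t = divmod(t, m + 1)
    x = 2 * (u + lap * m)
    y = x if t == 0 else x + 2 * t - 1
    return [x + 2 * m] * leg + [y] + [x] * (k - leg - 1)

def score(u, z, k):
    # doubled Copeland score of u
    total = 0
    for v in z:
        if v != u:
            n = sum((z[u][i], u) < (z[v][i], v) for i in range(k))
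            total += (2 * n > k) + (2 * n >= k)
    return total

def profile(target, k):
    m = len(target)
    moves = {u: 0 for u in range(1, m + 1)}
    while True:
        z = {u: point(u, moves[u], m, k) for u in moves}
        excess = [u for u in z if score(u, z, k) > target[u - 1]]
        if not excess:
            return [sorted(z, key=lambda u: (z[u][i], u))
                    for i in range(k)]
        u = excess[0]
        if moves[u] == m * k * (m + 1):
            return None  # an inequality is violated
        moves[u] += 1
\end{lstlisting}

\end{document}
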